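\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\pc}{p_\circ}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Sharp and coarse thresholds for bootstrap percolation\\ in power-law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

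\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation, a vertex becomes infected once $r\ge2$ of its neighbours are infected. On a Chung-Lu random graph whose weights follow a power law with exponent $\beta\in(2,3)$, a sublinear number of random seeds can cause an outbreak, that is, infect a positive fraction of the vertices. The order of magnitude of the critical number of seeds is known.

We determine the probability of an outbreak up to an error $o(1)$, for every possible order $n^\zeta$ of the maximum weight. There are four regimes. For $\zeta<\zeta_c=\frac{r-1}{2r-\beta+1}$ the threshold is sharp, its constant is explicit and the critical window is Gaussian. For $\zeta\ge\zeta_c$ the threshold is coarse. The limit is the survival probability of a Poisson cascade when $\zeta=\zeta_c$, a Weibull law when $\zeta_c<\zeta<\frac1{\beta-1}$, and an expression in the order statistics of independent Poisson variables when $\zeta=\frac1{\beta-1}$.

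For general heavy-tailed weights we give a necessary and sufficient condition for the threshold to be sharp. We also show that $r-1$ is the optimal constant in the tail condition of Fountoulakis, Kang, Koch and Makai.
\end{abstract}

\section{Introduction}

Chalupa, Leath and Reich~\cite{CLR} proposed bootstrap percolation in 1979 as a model of a disordered magnet. One fixes an integer $r\ge2$, a graph, and a set $\Ao$ of infected vertices, called \emph{seeds}. In every round the infection reaches all vertices that have at least $r$ infected neighbours, and no vertex recovers. We write $\Af$ for the set of vertices that are ever infected. When the seeds are random, one asks how many of them are needed to make $\Af$ large, and how abruptly the change occurs.

For the square grid with $r=2$, Holroyd~\cite{Hol} found a sharp threshold. For the binomial random graph with growing average degree, Janson, {\L}uczak, Turova and Vallier~\cite{JLTV} found a sharp threshold with a Gaussian critical window. They also showed that if the average degree is bounded, then $o(n)$ seeds infect only $o(n)$ vertices.

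Amini and Fountoulakis~\cite{AF} discovered that sparse power-law graphs behave differently. Consider the Chung-Lu graph~\cite{CL} with exponent $\beta\in(2,3)$ and maximum weight $n^\zeta$, and put
\[
\zeta_c=\frac{r-1}{2r-\beta+1},\qquad a_c=n^{\frac{r(1-\zeta)+\zeta(\beta-1)-1}{r}},\qquad a_c^+=n^{1-\zeta\frac{r-\beta+2}{r-1}}.
\]
They proved that for $\zeta>\zeta_c$ the number of seeds needed to infect linearly many vertices has order $a_c$. For $\zeta\le\zeta_c$ they placed it between $a_c$ and $a_c^+$. Amini, Fountoulakis and Panagiotou~\cite{AFP} then computed the size of $\Af$ far above the threshold.

The strongest earlier result on the threshold is due to Fountoulakis, Kang, Koch and Makai~\cite{FKKM}. They determined its order of magnitude whenever the $r$ largest weights agree up to a factor $\alpha$ and the size-biased weight distribution has tail at least $C/y$, where $C\ge64r\min\{\alpha,1/2\}^{-3}$. For power laws with $\zeta\le\zeta_c$, this order is $a_c^+$. They also showed that there is no sublinear threshold if the tail is at most $c/y$ with $c<1/30$. These results do not describe the process when the number of seeds is within a constant factor of the threshold. In particular, they do not decide whether the threshold is sharp.

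The aim of this paper is to describe that range. For power laws we obtain the asymptotic probability of an outbreak for all $\zeta$ (Theorem~\ref{thm:main}). The value $\zeta_c$, at which the two bounds of~\cite{AF} separate, is exactly where the threshold changes from sharp to coarse. The reason is as follows. Below $\zeta_c$, many vertices of high weight are infected before the process reaches its bottleneck, and their total weight is concentrated. From $\zeta_c$ onwards, a single such vertex weighs at least as much as all the seeds together, up to a constant factor. We turn this into a criterion for sharpness for general weights (Theorem~\ref{thm:threshold}), accompanied by a limit theorem (Theorem~\ref{thm:limit}). Finally, we replace both constants of~\cite{FKKM} by $r-1$ (Theorem~\ref{thm:constant}).

Several ideas come from earlier work. Our proofs represent the process by independent vertex thresholds, in the manner of Sellke~\cite{Sel}, Scalia-Tomba~\cite{ST}, and Kempe, Kleinberg and Tardos~\cite{KKT}. The bottleneck analysis in the sharp regime follows the pattern of~\cite{JLTV}. Garetto, Leonardi and Torrisi~\cite{GLT} adapted that analysis to the configuration model, and derived there a closed expression for the critical number of seeds. Rodionov~\cite{Rod} obtained Gaussian windows, with the same type of centring as ours, for nearly regular graphs of growing degree with random activation thresholds. Theorem~\ref{thm:constant} is an explicit undirected counterpart of the resilience criteria of Detering, Meyer-Brandis and Panagiotou~\cite{DMP}.

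\paragraph{Basic notation.}
Limits are taken as $n\to\infty$, and \emph{a.a.s.} means with probability $1-o(1)$. We write $f\ll g$ for $f=o(g)$ and $f\asymp g$ for $f=\Theta(g)$. The symbols $o_p$ and $O_p$ refer to convergence and boundedness in probability. Let $\psi_k(u)=\Pro{\Po(u)\ge k}$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one, so that $\psi_k(u)=\Pro{\Gamma_k\le u}$. We denote by $e_k$ the $k$th elementary symmetric function, with $e_0=1$, and by $\mathcal N$ a standard normal variable.

\section{Models and results}

\subsection{The Chung-Lu model and the initial infection}

For each $n$, let $\bw=(w_1,\dots,w_n)$ be positive weights with $w_1\ge\dots\ge w_n$. Put
\[
W=\sum_iw_i,\qquad S_k=\sum_iw_i^k,\qquad M=w_1,\qquad x_i=\frac{w_i}W,\qquad m=\frac MW .
\]
We call $x(A)=\sum_{i\in A}x_i$ the \emph{mass} of a set $A\subseteq[n]$, and use the same notation for sums of other vertex quantities. The tail of the size-biased weight distribution is $Q(y)=x(\{i:w_i\ge y\})$. In the graph $CL(\bw)$, each pair $\{i,j\}$ is an edge with probability $p_{ij}=\min\{w_ix_j,1\}$, independently of the others.

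Each vertex is a seed with probability $p=p(n)$, independently of everything else. An \emph{outbreak} is the event $|\Af|\ge\eps_0n$. Here $\eps_0>0$ is any constant that is small enough in terms of $r$ and the weight sequence. The probability of an outbreak, $\Pi(p)$, is continuous and increasing in $p$. A sequence $p_c$ is a \emph{threshold} if $\Pi(p)\to0$ for $p\ll p_c$ and $\Pi(p)\to1$ for $p\gg p_c$. It is \emph{sharp} if $\Pi((1-\eps)p_c)\to0$ and $\Pi((1+\eps)p_c)\to1$ for every $\eps\in(0,1)$.

\subsection{Power-law and heavy-tailed weights}

\begin{definition}
The weights are \emph{regular} if they are bounded below by a constant $w_{\min}>0$, their empirical distribution converges weakly, and $W/n$ converges to the mean of the limit, which is finite.
\end{definition}

Besides the lower bound on the weights, we use only the following consequences of regularity:
\begin{equation}\label{eq:UI}
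W\asymp n,\qquad \lim_{K\to\infty}\limsup_{n\to\infty}Q(K)=0,\qquad m\to0 .
\end{equation}

\begin{definition}\label{def:pl}
Let $2<\beta<3$ and $0<\zeta\le1/(\beta-1)$, and let $N(y)=|\{i:w_i\ge y\}|$. Regular weights follow a \emph{power law} with parameters $\beta,\zeta$ if $M\asymp n^\zeta$ and, for some constants $\gamma_1,\gamma_2,\gamma_3>0$,
\[
N(y)\le\gamma_2ny^{1-\beta}\quad(y\ge w_{\min}),\qquad N(y)\ge\gamma_1ny^{1-\beta}\quad(w_{\min}\le y\le\gamma_3M).
\]
\end{definition}

The weights considered in~\cite{AF} are those with $M=n^\zeta$ and $\gamma_3=1$.

\begin{definition}\label{def:ht}
Regular weights are \emph{heavy-tailed} if $M\to\infty$ and there are constants $C>r-1$, $C_1>0$ and $c_1\in(0,1]$ such that
\[
Q(y)\ge C/y\qquad\text{for }C_1\le y\le c_1M .
\]
If $M/\sqrt W$ is unbounded, we also require that $w_r\ge\alpha M$ and $C>(r-1)(1+1/\alpha)$ for some constant $\alpha\in(0,1]$.
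\end{definition}

Every regular sequence that satisfies the hypotheses of the threshold theorem of~\cite{FKKM} is heavy-tailed. So is every power law. Indeed, for a power law we have $yQ(y)\ge y^2N(y)/W=\Omega(y^{3-\beta})$ when $w_{\min}\le y\le\gamma_3M$, and $w_k\asymp M$ for each fixed $k$.

\subsection{Results}

Define
\[
\Phi(t)=\sum_ix_i\psi_r(w_it),\qquad g(t)=\frac{t-\Phi(t)}{1-\Phi(t)},\qquad p_*=\max_{0\le t\le M^{-1/2}}g(t),
\]
and
\[
t_c=\left(\frac{(r-1)!\,W}{S_{r+1}}\right)^{1/(r-1)},\qquad \sigma^2=\frac{t_c\,S_{r+2}}{r\,W S_{r+1}} .
\]
Our main theorem covers the whole range of $\zeta$.

\begin{theorem}\label{thm:main}
Let $r\ge2$, let the weights follow a power law with parameters $\beta,\zeta$, and let $p=o(1)$.
\begin{enumerate}
\item[(i)] If $\zeta<\zeta_c$, then
\[
\Pi(p)=\Pro{\mathcal N\le(p-p_*)/\sigma}+o(1).
\]
Moreover, $p_*=(1-1/r+o(1))\,t_c$ and $\sigma/p_*\asymp n^{-(1-\zeta/\zeta_c)/2}$.

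\item[(ii)] If $\zeta=\zeta_c$, then $S_r^{-1/r}$ is a threshold. Let $I$ be a random vertex with $\Pro{I=i}=w_i^r/S_r$. Suppose that $p^rS_r\to\lambda\in(0,\infty)$ and that $x_I/p$ converges in distribution to $Y$. Let $Y_1,Y_2,\dots$ be independent copies of $Y$, independent of $(\Gamma_k)$. Then
\[
\Pi(p)\to\Pro{\Gamma_k<\lambda\sum_{j=0}^r\frac{e_j(Y_1,\dots,Y_{k-1})}{(r-j)!}\ \text{ for all }k\ge1}\in(0,1).
\]

\item[(iii)] If $\zeta_c<\zeta<1/(\beta-1)$, then
\[
\Pi(p)=1-\exp\left(-p^rS_r/r!\right)+o(1).
\]
Moreover, a.a.s.\ either $\Af=\Ao$ or there is an outbreak.

\item[(iv)] If $\zeta=1/(\beta-1)$, let $Z_i\sim\Po(pw_i)$ be independent, and let $Z_{(1)}\ge Z_{(2)}\ge\cdots$ be their decreasing rearrangement. Then
\[
\Pi(p)=\Pro{Z_{(1)}\ge r,\ Z_{(2)}\ge r-1,\ \dots,\ Z_{(r-1)}\ge2}+o(1).
\]
\end{enumerate}
\end{theorem}

In the notation of the introduction, $nt_c\asymp a_c^+$ and $nS_r^{-1/r}\asymp a_c$. For example, if $r=2$ and $\zeta<\zeta_c$, then the critical number of seeds is asymptotic to $nW/(2S_3)$. The convergence assumptions in (ii) hold along a subsequence whenever $p^rS_r\asymp1$.

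The theorem also holds for a uniformly random set of exactly $a=pn$ seeds. For any $\omega\to\infty$, such a set can a.a.s.\ be placed between two binomial sets of densities $(a\pm\omega\sqrt a)/n$. At the threshold, $\sqrt a/n$ is $o(p)$, and in case (i) it is $o(\sigma)$.

For general weights, the scale of the threshold is given by the function
\[
\Lambda(p)=\sum_i(pw_i)^r\min\{x_i/p,1\}.
\]
It is continuous, and $c^{r-1}\Lambda(p)\le\Lambda(cp)\le c^r\Lambda(p)$ for $c\ge1$. Let $\pc$ be the solution of $\Lambda(\pc)=1$.

\begin{theorem}\label{thm:threshold}
Let the weights be heavy-tailed.
\begin{enumerate}
\item[(i)] We have $\pc=o(1)$, and $\pc$ is a threshold.
\item[(ii)] A sharp threshold exists if and only if
\begin{equation}\label{eq:L}
\sum_{i:\,x_i\ge\eps\pc}(\pc w_i)^r\to0\qquad\text{for every }\eps>0 .
\end{equation}
\item[(iii)] If $\pc\gg m$, then $p_*$ is a sharp threshold. If $\pc M\to0$ and \eqref{eq:L} holds, then $(1-1/r)\,((r-1)!)^{1/(r-1)}\pc$ is a sharp threshold.
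\end{enumerate}
\end{theorem}

Condition~\eqref{eq:L} says that the first round is unlikely to infect a vertex whose mass is comparable to, or larger than, that of all the seeds.

To state the limit theorem, let $\mu$ be a finite measure on $[0,\infty]$. Put $b=\mu(\{0\})$, and let $\nu(dy)=\mu(dy)/\min\{y,1\}$ on $(0,\infty]$. Take a Poisson process on $(0,\infty)\times(0,\infty]$ with intensity $ds\,\nu(dy)$. Let $\mathcal Y_s$ be the multiset of second coordinates of its points with first coordinate at most $s$. Define
\[
H(s)=\sum_{j=0}^r\frac{(1+bs)^{r-j}}{(r-j)!}\,e_j(\mathcal Y_s),\qquad R=\sup_{s>0}\frac s{H(s)},
\]
where $H(s)=\infty$ if $\infty\in\mathcal Y_s$.

\begin{theorem}\label{thm:limit}
Let the weights be heavy-tailed and let $pM\to0$. Suppose that the measures
\[
\mu_n=\sum_i(pw_i)^r\min\{x_i/p,1\}\,\delta_{x_i/p}
\]
converge weakly on $[0,\infty]$ to a finite measure $\mu\ne0$. Then
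\[
\Pro{R<1}\le\liminf\Pi(p)\le\limsup\Pi(p)\le\Pro{R\le1}.
\]
\end{theorem}

If $M=o(\sqrt W)$, then every subsequence has a further subsequence on which $\pc\gg m$ or $\pc M\to0$. Hence Theorems~\ref{thm:threshold} and~\ref{thm:limit} describe the transition for all such heavy-tailed weights. The case that remains is $M=\Omega(\sqrt W)$ with $\pc M\asymp1$. There we prove that the threshold is coarse, but we obtain the limiting probability only for power laws, in Theorem~\ref{thm:main}(iv).

The last theorem shows that the constant $r-1$ in Definition~\ref{def:ht} cannot be lowered.

\begin{theorem}\label{thm:constant}
Let the weights be regular, let $C,C_1>0$ be constants, and let $M_0=M_0(n)\to\infty$.
\begin{enumerate}
\item[(i)] If $C>r-1$ and $Q(y)\ge C/y$ on $[C_1,M_0]$, then $\Pi(p)\to1$ for some $p=o(1)$.
\item[(ii)] If $C<r-1$ and $Q(y)\le C/y$ on $[C_1,M_0]$, then $|\Af|=o_p(n)$ for every $p=o(1)$.
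\end{enumerate}
\end{theorem}

\section{Proofs}

We first represent the process by independent thresholds, and show that an infection which exceeds the scale $\pc$ becomes an outbreak. We then prove Theorems~\ref{thm:limit} and~\ref{thm:threshold}, as both are used for Theorem~\ref{thm:main}. We pass to subsequences freely.

It suffices to work with masses. If $x(\Af)=o(1)$, then $|\Af|\le Wx(\Af)/w_{\min}=o(n)$. Conversely, suppose that $x(\Af)>\delta$ for a constant $\delta>0$. By \eqref{eq:UI} there is a constant $K$ with $Q(K)\le\delta/2$ for large $n$. Hence $|\Af|\ge\delta W/(2K)$, and there is an outbreak.

\subsection{A representation by independent thresholds}

For $i\notin A$, let $\pi_i(A)$ be the probability that $i$ has at least $r$ neighbours in the fixed set $A$. Let $U_1,\dots,U_n$ be independent uniform variables on $(0,1)$, independent of $\Ao$. Call $A$ \emph{closed} if $U_i>\pi_i(A)$ for all $i\notin A$.

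\begin{lemma}\label{lem:rep}
Given $\Ao$, the set $\Af$ has the same law as the smallest closed set containing $\Ao$.
\end{lemma}

\begin{proof}
Each $\pi_i$ is increasing. So the smallest closed set is the limit of the iteration that starts from $\Ao$ and replaces $A$ by $A\cup\{i\notin A:U_i\le\pi_i(A)\}$. Put $A_{-1}=\emptyset$ and $A_0=\Ao$. The iteration begins with a given chain $A_0\subseteq\dots\subseteq A_l$ with probability
\[
\prod_{k=1}^l\ \prod_{i\in A_k\setminus A_{k-1}}\big(\pi_i(A_{k-1})-\pi_i(A_{k-2})\big)\ \prod_{i\notin A_l}\big(1-\pi_i(A_{l-1})\big).
\]
Bootstrap percolation follows this chain if and only if two conditions hold. Each $i\in A_k\setminus A_{k-1}$ must have at least $r$ neighbours in $A_{k-1}$ but fewer than $r$ in $A_{k-2}$. Each $i\notin A_l$ must have fewer than $r$ neighbours in $A_{l-1}$. The condition on a vertex involves only the pairs that join it to strictly earlier generations. These sets of pairs are disjoint for different vertices, so the probability is the same product.
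\end{proof}

From now on, $\Af$ denotes this closed set unless we say otherwise.

\begin{lemma}\label{lem:pi}
Let $i\notin A$.
\begin{enumerate}
\item[(a)] If $0\le x_j'\le\min\{x_j,m'\}$ for $j\in A$, then $\pi_i(A)\ge\psi_r\big(w_i(x'(A)-(r-1)m')_+\big)$.
\item[(b)] If $w_im\le\eta<1$, then $\pi_i(A)\le\psi_r\big(w_ix(A)/(1-\eta)\big)$.
\item[(c)] We have $\pi_i(A)\le w_i^r\,e_r((x_j)_{j\in A})\le(w_ix(A))^r/r!$.
\item[(d)] If $0\le q_j\le p_{ij}$ for $j\in A$, then $\pi_i(A)\ge(1-q(A))\,e_r((q_j)_{j\in A})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide $[0,x'(A)]$ into intervals of lengths $x_j'$, and take a Poisson process of rate $w_i$. The intervals are hit independently, with probabilities $1-e^{-w_ix_j'}\le p_{ij}$. Select the first point of the process, then the first point more than $m'$ later, and so on. No interval contains two selected points, and the $r$th selected point is distributed as $(r-1)m'+\Gamma_r/w_i$.

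(b) Since $w_ix_j\le\eta$, we have $p_{ij}\le1-\exp(-w_ix_j/(1-\eta))$. So the edge indicator is stochastically dominated by $\Po(w_ix_j/(1-\eta))$.

Part (c) is the union bound. The right-hand side of (d) is at most the probability of exactly $r$ successes in independent trials with success probabilities $q_j$.
\end{proof}

Define $\tau_i$ by $\psi_r(w_i\tau_i)=U_i$. These variables are independent, and $\Pro{\tau_i\le t}=\psi_r(w_it)$. With $x'$ and $m'$ as in Lemma~\ref{lem:pi}(a), we get
\begin{equation}\label{eq:closed}
A\text{ is closed}\quad\Longrightarrow\quad A\supseteq\{i:\tau_i\le x'(A)-(r-1)m'\}.
\end{equation}

\begin{lemma}\label{lem:seeds}
Let the weights be regular and let $pn\to\infty$. Then $x(\Ao)=(1+o_p(1))p$ and $\max_{j\in\Ao}x_j=o_p(p)$. For a large enough constant $K$, the seeds of weight less than $K$ have mass at least $p/2$ a.a.s. Finally, a.a.s.\ $\Af\supseteq\{i:\tau_i\le p/2\}$.
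\end{lemma}

\begin{proof}
The mass of the seeds of weight less than $K$ has mean $p(1-Q(K))$ and variance at most $pK/W=o(p^2)$. The other seeds have expected mass $pQ(K)$. The first three statements follow from \eqref{eq:UI} and the inequalities of Chebyshev and Markov. For the last one, apply Lemma~\ref{lem:pi}(a) to $\Ao$ with $m'=\max_{j\in\Ao}x_j$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $0\le x_i'\le\min\{x_i,m'\}$ be deterministic. Put $X'(t)=\sum_ix_i'\one[\tau_i\le t]$ and $\Phi'(t)=\Ex{X'(t)}$.
\begin{enumerate}
\item[(a)] If $\eps\in(0,1)$ is fixed and $\omega\to\infty$, then a.a.s.\ $X'(t)\ge(1-\eps)\Phi'(t)-\omega m'$ for all $t\ge0$.
\item[(b)] Let $\kappa>0$ be fixed and let $t_0\gg m'$. If $\Phi'(t)\ge(1+\kappa)t$ on $[t_0,t_1]$, then a.a.s.\ no closed set has $x'(A)\in[2t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho=(1-\eps)^{-1/2}$. Define $u_l$ by $\Phi'(u_l)=\omega m'\rho^l$, for those $l\ge0$ for which this is possible. The variance of $X'(t)$ is at most $m'\Phi'(t)$. Hence $\Pro{X'(u_l)<\Phi'(u_l)/\rho}=O(1/(\omega\rho^l))$, and the sum of these probabilities is $o(1)$. By monotonicity, a.a.s.\ $X'(t)\ge\Phi'(t)/\rho^2$ whenever $\Phi'(t)\ge\omega m'$. For other $t$ the bound is trivial.

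(b) Choose $\eps$ with $(1-\eps)(1+\kappa)>1$, and apply (a) with $\omega=\sqrt{t_0/m'}$. Suppose that $A$ is closed and $x'(A)\in[2t_0,t_1]$. Then $t=x'(A)-(r-1)m'$ lies in $[t_0,t_1]$. By \eqref{eq:closed},
\[
t+(r-1)m'=x'(A)\ge X'(t)\ge(1-\eps)(1+\kappa)t-o(t_0),
\]
which is impossible for large $n$.
\end{proof}

\subsection{From a small infection to an outbreak}

In this subsection the weights are heavy-tailed. For any weights we have
\begin{equation}\label{eq:gamma}
\Phi(t)=\Ex{Q(\Gamma_r/t)},\qquad \Ex{\Gamma_r^{-1}\one[u\le\Gamma_r\le v]}=\frac{\psi_{r-1}(v)-\psi_{r-1}(u)}{r-1}.
\end{equation}
The second identity is the source of the constant $r-1$. Fix $\delta>0$ so small that
\[
\theta:=\frac{r-1}{C\,(1-\psi_{r-1}(C_1\delta))}<1 .
\]
If $M/\sqrt W$ is unbounded, we also require $\theta+(r-1)/(C\alpha)<1$, as Definition~\ref{def:ht} allows. By \eqref{eq:gamma}, there are constants $\kappa,L_0>0$ such that
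\begin{equation}\label{eq:drift}
\Phi(t)\ge\frac{Ct}{r-1}\big(\psi_{r-1}(c_1Mt)-\psi_{r-1}(C_1t)\big)\ge(1+\kappa)t\qquad\text{for }L_0/M\le t\le\delta .
\end{equation}

\begin{claim}\label{clm:scale}
We have $1/n\ll\pc\le1/(c_1M)$ for large $n$.
\end{claim}

\begin{proof}
If $p=O(1/n)$, then $\Lambda(p)\le p^rM^{r-1}W=O(m^{r-1})=o(1)$. This gives the lower bound. Now let $p=1/(c_1M)$. If $M\ge\sqrt W$, then vertex $1$ alone contributes at least $1$ to $\Lambda(1/M)$, so $\Lambda(p)\ge1$. Otherwise $m\le p$, and
\[
\Lambda(p)=p^{r-1}\sum_ix_iw_i^r\ge p^{r-1}(c_1M)^rQ(c_1M)\ge C>1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hubs}
If $M\gg\sqrt W$, then a.a.s.\ every closed set containing $\{1,\dots,r\}$ has mass greater than $\delta$.
\end{lemma}

\begin{proof}
Let $y_0=W/(\alpha M)$. Then $y_0\to\infty$ and $y_0=o(M)$. Let $A$ be a closed set containing $\{1,\dots,r\}$. A vertex $i\notin A$ of weight at least $y_0$ would have $\pi_i(A)=1$. So $A$ contains all vertices of weight at least $y_0$.

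Apply Lemma~\ref{lem:growth}(a) with $x_i'=x_i\one[w_i<y_0]$ and $m'=y_0/W=o(m)$, choosing $\omega$ with $\omega m'=o(m)$. Put $t=(x(A)-(r-1)m)_+$ and
\[
\Xi=Q(y_0)+\Phi'(t)=\Ex{Q(\min\{\Gamma_r/t,y_0\})}.
\]
By \eqref{eq:closed} for the masses $x_i$, we have
\begin{equation}\label{eq:hub}
t+(r-1)m\ge x(A)\ge Q(y_0)+X'(t)\ge(1-\eps)\Xi-o(m).
\end{equation}
The tail condition gives $\Xi\ge Q(y_0)\ge C\alpha m$. If $t\le\delta$, it also gives
\[
\Xi\ge Ct\,\Ex{\Gamma_r^{-1}\one[\Gamma_r\ge C_1t]}\ge t/\theta .
\]
In that case $t+(r-1)m\le\big(\theta+\frac{r-1}{C\alpha}\big)\Xi$, which contradicts \eqref{eq:hub} when $\eps$ is small. Hence $x(A)\ge t>\delta$.
\end{proof}

Write $x_i^\circ=\min\{x_i,\pc\}$. Let $\mathcal E_K$ be the event that every closed set $A$ with $x^\circ(A)\ge K\pc$ has $x(A)>\delta$. Lowering the $U_i$ can only shrink the family of closed sets, so $\mathcal E_K$ is a decreasing event in $(U_i)$.

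\begin{proposition}\label{prop:spread}
If $\omega\to\infty$, then $\mathcal E_\omega$ holds a.a.s. Equivalently,
\[
\lim_{K\to\infty}\liminf_{n\to\infty}\Pro{\mathcal E_K}=1 .
\]
\end{proposition}

\begin{proof}
We first find $L\to\infty$ such that a.a.s.\ every closed set with $x^\circ(A)\ge\omega\pc$ has $x^\circ(A)\ge L/M$. This is trivial if $\pc M$ is bounded below. So suppose that $\pc M\to0$, and let $L=(\pc M)^{-1/2}$. We have $\psi_r(u)\ge u^r/(e\,r!)$ for $u\le1$, and $\Lambda(\pc)=1$. Therefore
\[
\sum_ix_i^\circ\psi_r(w_it)\ge\frac{\pc}{e\,r!}\left(\frac{\min\{t,1/M\}}{\pc}\right)^r\ge2t\qquad\text{for }\omega\pc/2\le t\le L/M
\]
and large $n$. Lemma~\ref{lem:growth}(b), with $x'=x^\circ$ and $m'=\pc$, gives the assertion.

Now consider the closed sets with $x^\circ(A)\ge L/M$. If $M=O(\sqrt W)$, then $L/M\gg m$. By \eqref{eq:drift} and Lemma~\ref{lem:growth}(b) with $x'=x$, a.a.s.\ all of them have mass greater than $\delta$. If $M\gg\sqrt W$, then by \eqref{eq:closed} and Claim~\ref{clm:scale} they contain every $i$ with $\tau_i\le L/(2M)$. Since $w_r\ge\alpha M$, a.a.s.\ this includes $1,\dots,r$, and Lemma~\ref{lem:hubs} applies.
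\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

Put
\[
y_i=\frac{x_i}p,\qquad s_i=\frac{U_i}{(pw_i)^r},\qquad B(s)=\Ao\cup\{i:s_i\le s\},
\]
and let $h(A)=e_r((y_j)_{j\in A})$ and $H_n(s)=h(B(s))$. By Lemma~\ref{lem:pi}(c), for any $p$,
\begin{equation}\label{eq:stop}
H_n(s)\le s\quad\Longrightarrow\quad B(s)\text{ is closed.}
\end{equation}

Under the hypotheses of the theorem, $\Lambda(p)=\mu_n([0,\infty])\asymp1$. Thus $p\asymp\pc$ and $pn\to\infty$. By Lemma~\ref{lem:seeds}, $e_k((y_j)_{j\in\Ao})\to1/k!$ in probability for each $k$. So we may assume that
\[
y(\Ao)\le2,\qquad e_{r-1}((y_j)_{j\in\Ao})\ge\frac1{2(r-1)!},\qquad h(\Ao)\ge\frac1{2\,r!}.
\]

Fix $L>0$, and let $K=2+2(r-1)!\,L$. Put $\hat y_j=\min\{y_j,K\}$, and define $\hat h$ from the $\hat y_j$ as $h$ was defined from the $y_j$. For $A\supseteq\Ao$ we have $\hat h(A)\ge\hat y(A\setminus\Ao)/(2(r-1)!)$. Hence $\hat y(A)\ge K$ implies $\hat h(A)\ge L$. It follows that, for all $A\supseteq\Ao$,
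\begin{equation}\label{eq:cap}
\min\{h(A),L\}=\min\{\hat h(A),L\},\qquad\text{and}\qquad h(A)<L\ \Longrightarrow\ x(A)<Kp .
\end{equation}

\begin{claim}\label{clm:go}
We have $\Af\supseteq B\big((1-2KpM)\min\{h(\Af),L\}\big)$ for large $n$.
\end{claim}

\begin{proof}
If $\hat y(\Af)\le2K$, let $A=\Af$. Otherwise choose $\Ao\subseteq A\subseteq\Af$ with $K\le\hat y(A)\le2K$. In both cases $\hat h(A)\ge\min\{h(\Af),L\}$. For $i\notin\Af$ and $j\in A$, put $q_j=pw_i\hat y_j$. Then $q_j\le p_{ij}$, because $pMK\le1$. By Lemma~\ref{lem:pi}(d),
\[
U_i>\pi_i(\Af)\ge\pi_i(A)\ge(1-2KpM)(pw_i)^r\min\{h(\Af),L\}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:fdd}
The finite-dimensional distributions of $\min\{H_n,L\}$ converge to those of $\min\{H,L\}$.
\end{claim}

\begin{proof}
Consider the power sums $P_k(s)=\sum_{j\in B(s)}\hat y_j^k$ for $1\le k\le r$. The seeds contribute $\one[k=1]+o_p(1)$. The seeds with $s_j\le s$ contribute at most $psK^k\Lambda(p)=o(1)$ in expectation, so we may count them a second time.

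To treat the sums over $\{i:s_i\le s\}$, take finitely many times $u_l$ and constants $\theta_{kl}\ge0$. Let $\phi(s,y)=\sum_{k,l}\theta_{kl}\one[s\le u_l]\min\{y,K\}^k$. Since $pM\to0$,
\begin{align*}
\log\Ex{e^{-\sum_i\phi(s_i,y_i)}}&=\sum_i\log\left(1-(pw_i)^r\int_0^\infty\big(1-e^{-\phi(s,y_i)}\big)\,ds\right)\\
&=-(1+o(1))\int G\,d\mu_n ,
\end{align*}
where $G(y)=\min\{y,1\}^{-1}\int_0^\infty(1-e^{-\phi(s,y)})\,ds$. The function $G$ extends continuously to $[0,\infty]$, with $G(0)=\sum_l\theta_{1l}u_l$. So the last expression tends to
\[
-b\sum_l\theta_{1l}u_l-\iint\big(1-e^{-\phi(s,y)}\big)\,ds\,\nu(dy).
\]
By the Laplace formula for Poisson processes, the $P_k(u_l)$ converge jointly in distribution to
\[
(1+bu_l)\one[k=1]+\sum_{y\in\mathcal Y_{u_l}}\min\{y,K\}^k .
\]
By Newton's identities, $\hat h(B(s))$ is the coefficient of $z^r$ in $\exp\big(\sum_{k\le r}(-1)^{k-1}P_k(s)z^k/k\big)$. It therefore converges to the version of $H(s)$ in which the elements of $\mathcal Y_s$ are capped at $K$. If some element exceeds $K$, both versions of $H(s)$ are at least $K/(r-1)!\ge L$. Together with \eqref{eq:cap}, this proves the claim.
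\end{proof}

\subsubsection*{The upper bound}
Let $\mathcal T$ be a finite set of positive rationals, and take $L>\max\mathcal T$. If $H_n(s)<s$ for some $s\in\mathcal T$, then $x(\Af)<Kp=o(1)$ by \eqref{eq:stop} and \eqref{eq:cap}. This condition is open, so Claim~\ref{clm:fdd} gives
\[
\liminf\,(1-\Pi(p))\ge\Pro{H(s)<s\text{ for some }s\in\mathcal T}.
\]
The function $H$ is right-continuous. Hence the right-hand side tends to $\Pro{R>1}$ as $\mathcal T$ increases to the set of all positive rationals.

\subsubsection*{The lower bound}
Fix $\rho>1$ and an integer $\ell$. Let $u_l=\rho^l/(4\,r!)$ and $L=\rho^3u_\ell$. By Claim~\ref{clm:fdd}, the event that $H_n(u_l)>\rho^2u_l$ for all $0\le l\le\ell$ has probability at least $\Pro{R<\rho^{-2}}-o(1)$. Suppose that it occurs. Since $h(\Ao)\ge2u_0$, Claim~\ref{clm:go} gives $\Af\supseteq B(u_0)$. If $\Af\supseteq B(u_l)$ with $l<\ell$, then $h(\Af)>\rho^2u_l$, and the same claim gives $\Af\supseteq B(u_{l+1})$. Thus $\Af\supseteq B(u_\ell)$.

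The sum $\sum_{i:s_i\le u_\ell}\min\{y_i,1\}$ has mean $u_\ell\Lambda(p)$, and its variance is at most its mean. Since $p\asymp\pc$, there is a constant $c>0$, independent of $\ell$, such that $x^\circ(B(u_\ell))\ge cu_\ell\pc$ with probability $1-O(1/u_\ell)$. Apply Proposition~\ref{prop:spread}, let $\ell\to\infty$, and then let $\rho\downarrow1$. We obtain $\liminf\Pi(p)\ge\Pro{R<1}$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

\subsubsection*{The order of the threshold}
Claim~\ref{clm:scale} gives $\pc=o(1)$. Let $p\gg\pc$. Vertices of bounded weight have $x_i\le\pc$, because $\pc n\to\infty$. By Lemma~\ref{lem:seeds}, a.a.s.\ $x^\circ(\Ao)\ge p/2$, and Proposition~\ref{prop:spread} gives an outbreak.

Now let $p\ll\pc$. By monotonicity we may assume that $pn\to\infty$. With $s=2^r/r!$, the sum $\sum_{i:s_i\le s}\min\{y_i,1\}$ has mean at most $s\Lambda(p)=o(1)$. So a.a.s.\ $x(B(s))\le2p$, and then $H_n(s)\le s$. By \eqref{eq:stop}, $x(\Af)\le2p$. This proves (i).

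\subsubsection*{The sharp threshold when $\pc\gg m$}
For $p\ge m$ we have $\Lambda(p)=(r-1)!\,(p/t_c)^{r-1}$. So $\pc\gg m$ if and only if $t_c\gg m$, and in this case $t_c\asymp\pc=O(1/M)$. In particular $\eta:=Mm=o(1)$, and $x^\circ=x$. Also $\Phi(M^{-1/2})=o(1)$ by \eqref{eq:UI}.

The inequalities $e^{-u}u^r/r!\le\psi_r(u)\le u^r/r!$ give
\begin{equation}\label{eq:Phi}
e^{-Mt}\,\frac{t^r}{r\,t_c^{r-1}}\le\Phi(t)\le\frac{t^r}{r\,t_c^{r-1}} .
\end{equation}
Use the lower bound for $t\le L_0/M$ and \eqref{eq:drift} for larger $t$. We find a constant $L$ such that $\Phi(t)\ge t$ on $[Lt_c,\delta]$. The upper bound gives $g(t_c)\ge(1-1/r)t_c$. Hence $p_*\asymp t_c$, and $p_*=g(t_*)$ for some $t_*\le Lt_c$.

Let $T_i=0$ if $i$ is a seed, and $T_i=\tau_i$ otherwise. These variables are independent. Put $V(t)=\sum_ix_i\one[T_i\le t]$ and $D(t)=V(t)-\Ex{V(t)}$. Since $\Ex{V(t)}=p+(1-p)\Phi(t)$,
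\begin{equation}\label{eq:V}
V(t)-t=(1-\Phi(t))(p-g(t))+D(t).
\end{equation}
We have the two implications
\begin{align}
V(t_*)\le(1-\eta)t_*\quad&\Longrightarrow\quad x(\Af)\le t_*,\label{eq:sub}\\
V(t)>t+(r-1)m\ \text{ for all }t\le Kt_c\quad&\Longrightarrow\quad x(\Af)>Kt_c.\label{eq:super}
\end{align}
For the first, $\{i:T_i\le t_*\}$ is closed by Lemma~\ref{lem:pi}(b). For the second, let $t=(x(\Af)-(r-1)m)_+$. Then \eqref{eq:closed} gives $V(t)\le x(\Af)\le t+(r-1)m$, so $t>Kt_c$.

We also need a maximal inequality. For any interval $J\subseteq[0,\infty)$,
\begin{equation}\label{eq:max}
\Ex{\sup_t\Big(\sum_ix_i\big(\one[T_i\in J,\,T_i\le t]-\Pro{T_i\in J,\,T_i\le t}\big)\Big)^2}\le16\sum_ix_i^2\,\Pro{T_i\in J}.
\end{equation}
Indeed, symmetrisation with independent random signs $\epsilon_i$ bounds the left-hand side by
\[
4\,\Ex{\sup_t\Big(\sum_i\epsilon_ix_i\one[T_i\in J,\,T_i\le t]\Big)^2}.
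\]
Now condition on the $T_i$, list them in increasing order, and apply Doob's $L^2$ inequality.

For fixed $K$ and $p=O(t_c)$, we have $\Ex{V(Kt_c)}=O(t_c)$ by \eqref{eq:Phi}. So \eqref{eq:max} gives
\begin{equation}\label{eq:D}
\sup_{t\le Kt_c}|D(t)|=O_p(\sqrt{mt_c})=o_p(t_c).
\end{equation}
If $p=(1-\eps)p_*$, then \eqref{eq:V} and \eqref{eq:D} show that the hypothesis of \eqref{eq:sub} holds a.a.s. If $p=(1+\eps)p_*$, they show that the hypothesis of \eqref{eq:super} holds a.a.s.\ for each fixed $K$. Proposition~\ref{prop:spread} then gives $\Pi(p)\to1$. So $p_*$ is a sharp threshold.

\subsubsection*{Condition \eqref{eq:L} is sufficient}
Assume \eqref{eq:L}. Suppose first that $\pc M\to0$, and let $p=c\pc$ for a constant $c>0$. Then $\mu_n\to c^{r-1}\delta_0$. In Theorem~\ref{thm:limit} we therefore have
\[
H(s)=\frac{(1+c^{r-1}s)^r}{r!},\qquad R=(r-1)!\left(\frac{1-1/r}{c}\right)^{r-1}.
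\]
This completes the proof of (iii).

If instead $\pc M$ is bounded below, then the term $i=1$ in \eqref{eq:L} forces $\pc\gg m$. Thus every subsequence has a further subsequence with a sharp threshold. It follows that a solution of $\Pi(p_c)=1/2$ is a sharp threshold for the whole sequence.

\subsubsection*{Condition \eqref{eq:L} is necessary}
Suppose that, along a subsequence and for some $\eps\in(0,1)$, the set $J=\{i:x_i\ge\eps\pc\}$ satisfies $\sum_{i\in J}(\pc w_i)^r\ge\eps$. We show that along this subsequence
\begin{equation}\label{eq:positive}
\liminf\Pi(c\pc)>0\qquad\text{for every constant }c>0 .
\end{equation}
By (i), $\limsup\Pi(c\pc)<1$ for all small $c$. So \eqref{eq:positive} rules out a sharp threshold.

Let $p=c\pc$ and $F=\{i:\tau_i\le p/2\}$. By Lemma~\ref{lem:seeds}, a.a.s.\ $F\subseteq\Af$. Fix $K$ such that $\Pro{\mathcal E_K}\ge1/2$ for large $n$. The event $\{x^\circ(F)\ge K\pc\}$ is decreasing in $(U_i)$. By Harris's inequality~\cite{Har}, decreasing events in a product space are positively correlated. So it suffices to bound the probability of this event away from zero. We do so in the first two of the following three cases, and use Lemma~\ref{lem:hubs} in the third. The cases are exhaustive along subsequences, because $J\ne\emptyset$ and $\pc M\asymp1$ together imply $M=\Omega(\sqrt W)$.

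\medskip\noindent
\emph{Case I: $\pc M\to0$.} The number $|F\cap J|$ is a sum of independent indicators. Their means are uniformly $o(1)$, and the sum of the means is bounded below. By Poisson approximation, $|F\cap J|\ge K/\eps$ with probability bounded below. On this event $x^\circ(F)\ge K\pc$.

\medskip\noindent
\emph{Case II: $\pc M\asymp1$ and $M\asymp\sqrt W$.} Here $m\asymp\pc$, so $x_i^\circ\asymp x_i$ uniformly in $i$. Since $Q(\gamma M)\ge C/(\gamma M)$ for constant $\gamma\le c_1$, we can choose $\gamma>0$ such that the vertices of weight at least $\gamma M$ have total $x^\circ$-mass at least $K\pc$. Each of them has $x_i^\circ=\Omega(\pc)$, so a bounded number of them already have this much $x^\circ$-mass. These all lie in $F$ with probability bounded below.

\medskip\noindent
\emph{Case III: $\pc M\asymp1$ and $M\gg\sqrt W$.} Since $w_r\ge\alpha M$, we have $\{1,\dots,r\}\subseteq F$ with probability bounded below. Lemma~\ref{lem:hubs} now gives \eqref{eq:positive}. \qed

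\subsection{Proof of Theorem~\ref{thm:main}}

For $k\ge2$ and fixed $\eps\in(0,1)$, integrating $ky^{k-1}N(y)$ gives
\begin{equation}\label{eq:moments}
S_k\asymp nM^{k+1-\beta},\qquad\sum_{i:\,w_i\le\eps M}w_i^k=O(\eps^{k+1-\beta}S_k).
\end{equation}
Consequently,
\begin{equation}\label{eq:orders}
t_cM\asymp M^{-\frac{3-\beta}{r-1}},\qquad\frac{t_c}m\asymp n^{1-\zeta/\zeta_c},
\end{equation}
and, when $p^rS_r\asymp1$,
\begin{equation}\label{eq:orders2}
(pM)^r\asymp n^{\zeta(\beta-1)-1},\qquad(p/m)^r\asymp n^{(r-1)(1-\zeta/\zeta_c)} .
\end{equation}

\subsubsection*{Case (i): $\zeta<\zeta_c$}
Here $t_c\gg m$, so \eqref{eq:Phi}--\eqref{eq:D} apply. Since $t_cM\to0$, we have $g(ut_c)/t_c\to u-u^r/r$ uniformly for bounded $u$. The limit has its unique maximum at $u=1$. Hence $t_*/t_c\to1$ and $p_*/t_c\to1-1/r$. Also
\[
\sigma^2=\frac{t_c^rS_{r+2}}{r!\,W^2}\asymp mt_c .
\]
This gives the stated order of $\sigma/p_*$. It also gives $m\ll\sigma\ll t_c$ and $\eta t_c=(t_cM)m=o(\sigma)$.

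Both sides of the formula in (i) are increasing in $p$, and the normal distribution function is continuous. So it suffices to treat $p=p_*+z\sigma$ with $z$ fixed. For fixed $u>0$,
\[
\sum_ix_i^2\,\Pro{T_i\le ut_c}=pS_2/W^2+(1+o(1))u^r\sigma^2=(1+o(1))u^r\sigma^2,
\]
because $pS_2/W^2\asymp\sigma^2M^{2-\beta}$. Moreover, $\Pro{T_i\le ut_c}\to0$ uniformly in $i$. So $D(t_*)$ has variance $(1+o(1))\sigma^2$. Its summands are independent and bounded by $m=o(\sigma)$. By the Lindeberg central limit theorem, $D(t_*)/\sigma$ converges in distribution to $\mathcal N$.

By \eqref{eq:V}, $V(t_*)-t_*=z\sigma+D(t_*)+o(\sigma)$. Thus \eqref{eq:sub} gives $\limsup\Pi(p)\le\Pro{\mathcal N\le z}$.

For the converse, fix $K>2$ and a small $\eps>0$, and let $J=((1-\eps)t_c,(1+\eps)t_c]$. On $[0,Kt_c]\setminus J$, the first term on the right of \eqref{eq:V} is $\Omega(t_c)$, while $D=o_p(t_c)$ uniformly. On $J$, the first term is at least $z\sigma-o(\sigma)$. By \eqref{eq:max},
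\[
\Ex{\sup_{t\in J}|D(t)-D(t_*)|^2}=O(\eps\sigma^2).
\]
So the hypothesis of \eqref{eq:super} holds with probability at least
\[
\Pro{z+\mathcal N>2\eps^{1/4}}-O(\sqrt\eps)-o(1).
\]
Let $\eps\to0$, and then let $K\to\infty$ in Proposition~\ref{prop:spread}. We obtain $\liminf\Pi(p)\ge\Pro{\mathcal N\le z}$.

\subsubsection*{Case (ii): $\zeta=\zeta_c$}
If $p^rS_r\asymp1$, then $pM\to0$ and $p\asymp m$ by \eqref{eq:orders2}. So $\Lambda(p)\asymp1$ by \eqref{eq:moments}, and $S_r^{-1/r}\asymp\pc$ is a threshold. Under the stated assumptions, $Y$ is bounded, and it is almost surely positive by \eqref{eq:moments}. Theorem~\ref{thm:limit} applies with $b=0$ and with $\nu$ equal to $\lambda$ times the law of $Y$.

The points of the Poisson process are $(\Gamma_k/\lambda,Y_k)$. Hence $R=\sup_{k\ge1}R_k$, where
\[
R_k=\frac{\Gamma_k}{\lambda\sum_{j=0}^re_j(Y_1,\dots,Y_{k-1})/(r-j)!}.
\]
By the law of large numbers, the numerator grows linearly in $k$ and the denominator grows like $k^r$. So $R_k\to0$ almost surely, and the supremum is attained. Each $R_k$ has a continuous distribution, so $\Pro{R=1}=0$. Therefore $\Pi(p)\to\Pro{R_k<1\text{ for all }k}$. The limit is positive by \eqref{eq:positive}. It is at most $\Pro{R_1<1}=1-e^{-\lambda/r!}$.

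\subsubsection*{Case (iii): $\zeta_c<\zeta<1/(\beta-1)$}
Suppose that $p^rS_r\to\lambda\in(0,\infty)$. By \eqref{eq:orders2}, $pM\to0$ and $p\ll m$. Together with \eqref{eq:moments}, this gives $\mu_n\to\lambda\delta_\infty$. So $H$ equals $1/r!$ until the time $\Gamma_1/\lambda$, and is infinite from then on. Thus $R=r!\,\Gamma_1/\lambda$, and Theorem~\ref{thm:limit} gives $\Pi(p)\to1-e^{-\lambda/r!}$. The formula for general $p$ follows by monotonicity.

By Lemma~\ref{lem:pi}(c), $\Af=\Ao$ whenever $s_i>h(\Ao)$ for all $i$. Since $h(\Ao)=1/r!+o_p(1)$, this has probability $e^{-\lambda/r!}+o(1)$. As $|\Ao|=o_p(n)$, this event and an outbreak are a.a.s.\ incompatible. Their probabilities add up to $1-o(1)$, which proves the dichotomy. If $p^rS_r\to\infty$, there is a.a.s.\ an outbreak. If $p^rS_r\to0$, then $\Pro{\Af\ne\Ao}\le p^rS_r/r!\to0$.

\subsubsection*{Case (iv): $\zeta=1/(\beta-1)$}
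Here $M\gg\sqrt W$, $w_k\asymp M$ for each fixed $k$, and $w_i=O(Mi^{-1/(\beta-1)})$. The probability on the right-hand side of (iv) is increasing in $p$. It tends to $0$ if $pM\to0$, being at most $p^rS_r/r!$, and it tends to $1$ if $pM\to\infty$. So we may assume that $pM\to\lambda\in(0,\infty)$.

We now work in the graph itself. For $i\notin\Ao$, let $d_i$ be the number of seeds adjacent to $i$. Fix a large integer $k$. The probability that $d_i\ge2$ or $Z_i\ge2$ for some $i>k$ is at most
\[
\sum_{i>k}(pw_i)^2=O\big(k^{1-2/(\beta-1)}\big),
\]
which tends to $0$ as $k\to\infty$. A.a.s.\ none of $1,\dots,k$ is a seed. Given such a set $\Ao$, the variables $d_1,\dots,d_k$ are independent sums of independent indicators. By Lemma~\ref{lem:seeds}, the largest success probability is $o_p(1)$, and the mean of $d_i$ is $pw_i+o_p(1)$. So we can couple the variables in such a way that a.a.s.\ $d_i=Z_i$ for all $i\le k$.

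The condition in (iv) involves only values that are at least $2$. Outside an event of arbitrarily small probability, it therefore holds for $(Z_i)$ if and only if it holds for $(d_i)$, and all vertices with $d_i\ge2$ lie in $\{1,\dots,k\}$.

Suppose that the condition fails, so that $d_{(j)}\le r-j$ for some $j\le r-1$. The set $J=\{i\notin\Ao:d_i>r-j\}$ has at most $j-1$ elements. Every vertex outside $\Ao\cup J$ has at most $(r-j)+(j-1)<r$ neighbours in $\Ao\cup J$. Hence $\Af\subseteq\Ao\cup J$, and a.a.s.\ there is no outbreak.

Suppose that the condition holds. The set $\mathcal K=\{i:w_i\ge\sqrt W\}$ is a clique, and it contains $1,\dots,k$. So the $r-1$ vertices with the largest values of $d_i$ become infected one after another. After that, every $i\in\mathcal K\setminus\Ao$ with $d_i\ge1$ becomes infected.

Given $\Ao$, the events $\{d_i\ge1\}$ are independent. For $i\in\mathcal K\setminus\Ao$ they have probability at least $1-e^{-\sqrt Wx(\Ao)}$, which is a.a.s.\ $\Omega(p\sqrt W)$. A.a.s.\ $|\mathcal K\setminus\Ao|\asymp n^{(3-\beta)/2}$, and
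\[
n^{(3-\beta)/2}\,p\sqrt W\asymp n^{\frac{(\beta-2)(3-\beta)}{2(\beta-1)}}\to\infty .
\]
So a.a.s.\ at least $r$ of these events occur. Then all of $\mathcal K$ becomes infected, including $1,\dots,r$. By Lemmas~\ref{lem:rep} and~\ref{lem:hubs}, the probability that this happens without an outbreak is $o(1)$. Letting $k\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:constant}}

(i) As in \eqref{eq:drift}, there are positive constants $\kappa,L_0,\delta$ such that $\Phi(t)\ge(1+\kappa)t$ on $[L_0/M_0,\delta]$. Choose $p=o(1)$ with $p\gg\max\{1/M_0,m\}$. Then $pn\to\infty$, since $m\ge1/n$. By Lemma~\ref{lem:seeds}, a.a.s.\ $x(\Af)\ge p/2$. Lemma~\ref{lem:growth}(b), with $x'=x$ and $t_0=p/4$, shows that a.a.s.\ $x(\Af)>\delta$.

(ii) Write $C/(r-1)=1-3\eps$. By \eqref{eq:gamma},
\[
\Phi(t)\le\psi_r(C_1t)+\frac{Ct}{r-1}+\frac C{M_0}.
\]
Since $r\ge2$, for every small enough constant $t>0$ we have $\Phi(t)\le(1-2\eps)t$ when $n$ is large. Let
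\[
A=\Ao\cup\{i:\tau_i\le t\}\cup\{i:w_i>\eps/m\}.
\]
The first of these sets has mass $o_p(1)$, and the third has mass $o(1)$ by \eqref{eq:UI}. The mass of the second has mean $\Phi(t)$ and variance at most $m=o(1)$. So a.a.s.\ $x(A)\le(1-\eps)t$. On this event, Lemma~\ref{lem:pi}(b) gives $\pi_i(A)\le\psi_r(w_it)<U_i$ for every $i\notin A$. Hence $A$ is closed, and $x(\Af)\le t$. As $t$ can be taken arbitrarily small, $|\Af|=o_p(n)$. \qed

\end{document}
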